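# Space Quasi-Periodic Standing Waves without Small Divisors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of W.-M. Wang's theorem on standing waves for nonlinear Schrödinger equations on $\mathbb R^d$, for every $d$. The odd harmonics of the linear solution span an invariant space, on which the linear eigenvalue is isolated. One contraction then replaces the multiscale analysis. We also show that the solutions obtained are the same as in the original construction.

**Table of Contents**

1. Introduction to the Theorem
2. Estimates on the odd harmonics
3. Nonlinear construction – proof of the Theorem

## 1. Introduction to the Theorem

Let $d,p\ge1$ be integers. We study the nonlinear Schrödinger equation on $\mathbb R^d$,
$$i\partial_tU=-\Delta U-|U|^{2p}U.\tag{1.1}$$
A standing wave
$$U(t,x)=e^{-iEt}u(x),\qquad E\in\mathbb R,\tag{1.2}$$
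solves (1.1) exactly when
$$-\Delta u-|u|^{2p}u=Eu.\tag{1.3}$$
As in [W1], the profile $u$ is to be a cosine series
$$u(x)=\sum_{j=(j_1,\dots,j_d)\in\mathbb Z^{2d}}\hat u(j)\prod_{k=1}^d\cos\big((j_k\cdot\lambda_k)x_k\big).\tag{QP}$$
Here $j_k\in\mathbb Z^2$, and the parameter $\lambda=(\lambda_1,\dots,\lambda_d)$ ranges over the unit cube $\Omega=(1/2,3/2)^{2d}$.

Given $\tilde j\in\mathbb Z^{2d}$ and $a\in\mathbb R$, put
$$\omega_k=\tilde j_k\cdot\lambda_k,\qquad \tilde u(x)=a\prod_{k=1}^d\cos\omega_kx_k,\qquad \tilde E=\sum_{k=1}^d\omega_k^2.\tag{1.4}$$
Then $\tilde U=e^{-i\tilde Et}\tilde u$ solves the linear equation $i\partial_t\tilde U=-\Delta\tilde U$. We prove the main theorem of [W1] in the following form.

**Theorem.** *There are $a_0,C>0$, depending only on $d$ and $p$, with the following property. Let $\tilde j\in\mathbb Z^{2d}$ and $0<|a|\le a_0$. The set*
$$\Lambda=\{\lambda\in\Omega:\ |\tilde j_k\cdot\lambda_k|>|a|^{p/2}\text{ for all }k\text{ with }\tilde j_k\ne0\}\tag{1.5}$$
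*satisfies*
$$\operatorname{meas}\Lambda\ \ge\ 1-2d|a|^{p/2}\ \ge\ 1-|a|^{p/6}.\tag{1.6}$$
*For every $\lambda\in\Lambda$, equation (1.1) has a solution $U$ of the form (1.2), (QP), bifurcating from $\tilde U$. Its profile $u$ is real valued and analytic, and*
$$|E-\tilde E|\le C|a|^{2p},\qquad \sup_{x\in\mathbb R^d}|u(x)-\tilde u(x)|\le C|a|^{p+1}.\tag{1.7}$$
*The nonlinear eigenvalue $E$ extends to a $C^\infty$ function of $\lambda$ on all of $\Omega$.*

*Remark.* The statement in [W1] has the measure bound $1-|a|^{p/6}$, the remainder $\mathcal O(|a|^p)$ for $u$, and $C^1$ regularity for $E$. There too, $E$ is defined off $\Lambda$ by extension. The irrationality condition (D) of [W1] is not needed here, and imposing it removes only a null set. Our proof is unchanged if $j_k$ and $\lambda_k$ have more than two components. For the defocusing equation, replace $G$ by $-G$ in sect. 2, and take $E=\tilde E+a^{2p}g$ in sect. 3.

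### 1.1. Some background

The proof in [W1] is a multiscale Newton iteration on the whole lattice $\mathbb Z^{2d}$. The linearized operators have small divisors there. They are controlled with Bourgain's semi-algebraic set method [B] and the Green's function estimates of Jitomirskaya, Liu and Shi [JLS].

The tools used below are classical: Lyapunov–Schmidt reduction at a simple eigenvalue, as in Crandall and Rabinowitz [CR], and a weighted Wiener algebra. The closest earlier argument is that of Dohnal and Uecker [DU, Remark 1]. They observe that real periodic or antiperiodic nonlinear Bloch waves bifurcate from simple eigenvalues. In a similar spirit to this note, Xu, de la Llave and F. Wang [XLW] replaced the multiscale proof of a different result, due to Shi [S], by classical methods. What we add is the reduction of the theorem of [W1] to a simple eigenvalue, with bounds uniform in $\lambda$ and $\tilde j$. We have not found this reduction in the literature. No result from these papers is used in the proof.

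Our series (QP) contains only multiples of $\omega_k$ in the variable $x_k$. Thus $u$ is *periodic*, with periods depending on $\lambda$. This loses nothing in comparison with [W1]: we prove in sect. 3.4 that the Newton iteration there converges to the same function. In particular, contrary to a comment in [W1, sect. 1.1], those solutions have a lattice of translation symmetries. We make no claim about non-periodic solutions. For such solutions in related problems, see [PV, W2].

### 1.2. Ideas of the proof

An odd power of a sum of odd harmonics is again a sum of odd harmonics. Starting from $\tilde u$, the nonlinearity therefore reaches only the modes
$$j=(n_1\tilde j_1,\dots,n_d\tilde j_d),\qquad n_1,\dots,n_d\text{ odd}.$$
The divisor at such a mode is
$$\sum_k(j_k\cdot\lambda_k)^2-\tilde E=\sum_k(n_k^2-1)\,\omega_k^2.$$
All terms on the right are nonnegative, so they cannot cancel. For $\lambda\in\Lambda$, every divisor other than that of $\tilde u$ itself is at least $8|a|^p$. The nonlinearity has relative size $|a|^{2p}$, so Picard iteration converges.

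## 2. Estimates on the odd harmonics

Throughout this section, $1\le m\le d$ and $q=2p+1$.

### 2.1. The function space

For $n\in\{0,1,2,\dots\}^m$ and $y\in\mathbb R^m$, write
$$e_n(y)=\prod_{k=1}^m\cos n_ky_k,\qquad |n|=n_1+\dots+n_m.$$
Let $\mathcal A$ be the Banach space of series $v=\sum_nv_ne_n$, $v_n\in\mathbb C$, with
$$\|v\|=\sum_n2^{|n|}|v_n|<\infty.$$
Such series are analytic in $y$ and may be differentiated term by term. Both $\sup|v|$ and each $|v_n|$ are at most $\|v\|$.

Call $n$ *odd* if all its components are odd. Let $X\subset\mathcal A$ be the closed subspace of series containing only odd $n$.

**Lemma 2.1.** *If $v,w\in\mathcal A$, then $\|vw\|\le\|v\|\,\|w\|$. If $v\in X$, then $v^q\in X$.*

*Proof.* By the product formula for cosines, $e_ne_{n'}$ is the average of the $2^m$ functions $e_l$ with $l_k=|n_k\pm n_k'|$. These satisfy $|l|\le|n|+|n'|$, which gives the inequality. They also satisfy $l_k\equiv n_k+n_k'\pmod 2$. Since a sum of $q$ odd numbers is odd, the second assertion follows. $\square$

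### 2.2. Lyapunov–Schmidt decomposition

Put $\mathbf 1=(1,\dots,1)$ and $\phi=e_{\mathbf 1}$, so that $\|\phi\|=2^m$. For $z\in\mathbb C^m$, define
$$D(z)=\sum_{k=1}^mz_k(-\partial_{y_k}^2-1).$$
After rescaling, (1.3) will become the following equation for $(v,g)\in X\times\mathbb C$:
$$D(z)v=v^q-gv,\qquad v_{\mathbf 1}=1.\tag{2.1}$$
The operator $D(z)$ is diagonal:
$$D(z)e_n=D_n(z)e_n,\qquad D_n(z)=\sum_{k=1}^m(n_k^2-1)z_k.$$
Since $D_{\mathbf 1}=0$, the coefficient of $\phi$ in (2.1) gives
$$g=(v^q)_{\mathbf 1}.\tag{2.2}$$
Set
$$G(v)=v^q-(v^q)_{\mathbf 1}\,v,$$
which maps $X$ to $X$ by Lemma 2.1. Then (2.1) is equivalent to (2.2) together with
$$v_{\mathbf 1}=1,\qquad D_n(z)v_n=G(v)_n\quad\text{for all odd }n\neq\mathbf 1.\tag{2.3}$$

### 2.3. Inverting the diagonal operator

Suppose that $\rho(z):=\min_k\operatorname{Re}z_k>0$. If $n\ne\mathbf 1$ is odd, then all $n_k\ge1$ and some $n_k\ge3$. Hence
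$$|D_n(z)|\ge\operatorname{Re}D_n(z)\ge8\rho(z).\tag{2.4}$$
Define the diagonal operator $R(z)$ on $X$ by $R(z)\phi=0$ and $R(z)e_n=e_n/D_n(z)$ for odd $n\ne\mathbf 1$. Its norm is at most $1/(8\rho(z))$, and (2.3) is the fixed point equation
$$v=\Phi_z(v):=\phi+R(z)G(v).\tag{2.5}$$

**Main Lemma.** *Let $A=2^d+1$ and $L=(2q+1)A^{q+1}$. For $\rho(z)>L$, equation (2.1) has a solution $(v(z),g(z))\in X\times\mathbb C$ with*
$$\|v(z)-\phi\|\le\frac{L}{8\rho(z)},\qquad |g(z)|\le L.\tag{2.6}$$
*Both $v$ and $g$ are holomorphic in $z$ on $\{\rho>L\}$, and are real when $z$ is real.*

### 2.4. Proof of the Main Lemma

Let $B=\{v\in X:\|v-\phi\|\le1\}$. For $v,w\in B$ we have $\|v\|,\|w\|\le A$, so Lemma 2.1 gives
$$\|v^q\|\le A^q,\qquad \|v^q-w^q\|\le qA^{q-1}\|v-w\|.$$
Using the identity
$$G(v)-G(w)=(v^q-w^q)-(v^q-w^q)_{\mathbf 1}\,v-(w^q)_{\mathbf 1}\,(v-w),\tag{2.7}$$
we obtain
$$\|G(v)\|\le A^q+A^{q+1}\le L,$$
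$$\|G(v)-G(w)\|\le(qA^{q-1}+qA^q+A^q)\|v-w\|\le L\|v-w\|.$$
Consequently, for $\rho(z)>L$,
$$\|\Phi_z(v)-\phi\|\le\frac L{8\rho(z)}<\frac18,\qquad \|\Phi_z(v)-\Phi_z(w)\|\le\frac18\|v-w\|.$$
So $\Phi_z$ is a contraction of $B$. Its fixed point $v(z)$, together with $g(z)=(v(z)^q)_{\mathbf 1}$, solves (2.1) and satisfies (2.6).

Now consider the iterates $v^{(0)}=\phi$, $v^{(r+1)}=\Phi_z(v^{(r)})$. Each is a finite sum of the $e_n$, whose coefficients are real polynomials in finitely many of the functions $1/D_n(z)$. Each iterate is therefore holomorphic on $\{\rho>L\}$ and real for real $z$. Since $\|v(z)-v^{(r)}(z)\|\le8^{-r}$ uniformly in $z$, both properties pass to $v$, and hence to $g$. $\square$

## 3. Nonlinear construction – proof of the Theorem

Take
$$C=L,\qquad a_0=\min\{(2L)^{-1/p},\,(2d)^{-3/p}\}.$$
If $\tilde j=0$, then $\Lambda=\Omega$, and $u=a$, $E=-a^{2p}$ is the required solution. Otherwise, relabel the coordinates so that $\tilde j_k\ne0$ exactly for $k\le m$, where $1\le m\le d$. The solution will not depend on $x_{m+1},\dots,x_d$.

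### 3.1. The measure estimate

For $k\le m$, some component of $\tilde j_k$ is a nonzero integer. Fix all coordinates of $\lambda$ except the corresponding one. The inequality $|\tilde j_k\cdot\lambda_k|\le|a|^{p/2}$ confines that coordinate to an interval of length at most $2|a|^{p/2}$. Fubini's theorem and summation over $k$ give
$$\operatorname{meas}(\Omega\setminus\Lambda)\le2d|a|^{p/2}.$$
Since $2d|a|^{p/3}\le1$, this proves (1.6).

### 3.2. The solution

Put $z_k=\omega_k^2/a^{2p}$ for $k\le m$. For $\lambda\in\Lambda$,
$$\rho(z)>|a|^{-p}\ge2L,\tag{3.1}$$
so the Main Lemma applies. With the real solution $v=v(z)$, $g=g(z)$, define
$$u(x)=a\,v(\omega_1x_1,\dots,\omega_mx_m),\qquad E=\tilde E-a^{2p}g.\tag{3.2}$$
The chain rule gives, at $y_k=\omega_kx_k$,
$$-\Delta u-|u|^{2p}u-Eu=a^{2p+1}\big[D(z)v-v^q+gv\big].\tag{3.3}$$
The right side vanishes by (2.1). Thus $u$ is a real valued, analytic solution of (1.3).

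The function $u$ has the form (QP), with
$$\hat u(n_1\tilde j_1,\dots,n_m\tilde j_m,0,\dots,0)=a\,v_n\quad\text{for odd }n,$$
and all other coefficients zero. From (2.6) and (3.1),
$$|E-\tilde E|\le La^{2p},\qquad \sup|u-\tilde u|\le|a|\,\|v-\phi\|\le L|a|^{p+1},$$
which is (1.7).

If $|a|$ decreases while $\lambda$ is held fixed, then $\lambda$ stays in $\Lambda$, and $(u,E)$ varies continuously with $a$. By (1.7), $E\to\tilde E$ and $u/a\to\prod_k\cos\omega_kx_k$ uniformly as $a\to0$. So $U$ bifurcates from $\tilde U$.

### 3.3. The eigenvalue as a function of $\lambda$

Choose a $C^\infty$ function $h:\mathbb R\to(L,\infty)$ with $h(s)=s$ for $s\ge2L$. By the Main Lemma,
$$E(\lambda)=\sum_{k=1}^d\omega_k^2-a^{2p}\,g\Big(h\big(\omega_1^2/a^{2p}\big),\dots,h\big(\omega_m^2/a^{2p}\big)\Big)$$
is a real $C^\infty$ function on all of $\Omega$. By (3.1), it agrees with the eigenvalue in (3.2) on $\Lambda$. This completes the proof of the Theorem. $\square$

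### 3.4. Comparison with the Newton scheme

This subsection is not needed for the Theorem. Its purpose is to identify (3.2) with the solution in [W1]. We keep the notation above, with $\tilde j\neq0$.

**Lemma 3.1.** *Let $w$ be a real $C^2$ function given by a cosine series in the $e_n$ with $n$ odd. Assume $w_{\mathbf 1}=1$ and $\sup|w|\le M$. Suppose that $\lambda\in\Lambda$ and that $a\,w(\omega_1x_1,\dots,\omega_mx_m)$ solves (1.3) with a real eigenvalue $E'$. If $|a|$ is small enough in terms of $d,p,M$, then $w=v$ and $E'=E$.*

*Proof.* By the identity (3.3), $w$ solves (2.1) with $g'=(\tilde E-E')/a^{2p}$ in place of $g$. Hence $g'=(w^q)_{\mathbf 1}$, and
$$D(z)(v-w)=G(v)-G(w).$$
Let $\|\cdot\|_2$ be the normalized $L^2$ norm on $[0,2\pi]^m$. The $e_n$ are orthogonal and $(v-w)_{\mathbf 1}=0$. By (2.4) and (3.1), the left side therefore has norm at least $8|a|^{-p}\|v-w\|_2$.

For the right side, use (2.7), the uniform bounds on $v$ and $w$, and $|f_{\mathbf 1}|\le2^m\|f\|_2$. They bound its norm by $C'\|v-w\|_2$, where $C'=C'(d,p,M)$. For small $|a|$ this forces $w=v$, and then $g'=g$. $\square$

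In [W1], $\hat u$ is a vector on $\mathbb Z^{2d}$, even in each $j_k$. The iteration [W1, (3.1)] starts from the coefficients of $\tilde u$ and repeatedly adds $-[F_N']^{-1}F(\hat u)$. Here $F(\hat u)$ is a diagonal matrix applied to $\hat u$, minus $\hat u^{*q}$. The matrix $F_N'$ is a diagonal matrix minus convolution with $q\,\hat u^{*2p}$, restricted to a finite set of sites. Let
$$\Gamma=\{(n_1\tilde j_1,\dots,n_d\tilde j_d):\ n_1,\dots,n_d\text{ odd integers}\}.$$

If $\hat u$ is supported in $\Gamma$, then so is $F(\hat u)$. Moreover, $\hat u^{*2p}$ is supported in the subgroup defined by even $n_k$, of which $\Gamma$ is a coset. So neither $F_N'$ nor its inverse has an entry linking $\Gamma$ to its complement. By induction, all the iterates are supported in $\Gamma$, and so is their limit.

That limit is real and smooth. It keeps the fundamental coefficient of $\tilde u$ by [W1, (2.6)], and it is $\mathcal O(|a|)$ uniformly by [W1, (1.11)]. Finally, apply the non-resonance condition [W1, (3.4)] to the site obtained from $\tilde j$ by tripling $\tilde j_k$, for $k\le m$. It reads $8\omega_k^2>2|a|^{p/2}$, so for small $|a|$ the parameters retained in [W1] lie in $\Lambda$. Lemma 3.1 now shows that, for these parameters, the solution of [W1] is (3.2).

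*Remark.* When $d=1$, no construction can avoid periodicity. An even solution of (1.3) has $u'(0)=0$, so by uniqueness for ODEs it is real up to a constant phase. For $\tilde j\ne0$ and $\lambda\in\Lambda$, (1.7) gives $E>0$. The nonzero level curves of the conserved energy
$$\tfrac12(u')^2+\tfrac12Eu^2+\tfrac1{2p+2}u^{2p+2}$$
are then closed and contain no equilibrium, so $u$ is periodic. Thus the Theorem, which is asserted for every $d$, would be false if (QP) were required to contain two rationally independent frequencies in one variable.
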